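\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pt}{p_{\mathrm T}}
\newcommand{\qt}{q_{\mathrm T}}

\title[Metastability on regular trees]
{A short proof of metastability for\\ bootstrap percolation on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider continuous-time bootstrap percolation with threshold $\theta$ on
the tree of degree $b+1$, where $b>\theta\ge2$. Biskup and Schonmann showed
that, if the initial density exceeds its critical value by a small amount $h$,
the system stalls for time $\alpha h^{-1/2}$ and then fills up in a window of
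order one, along a limiting profile. We give a short, self-contained proof. A
single change of variables, independent of $h$, turns the passage time into the
Poisson integral of a fixed function. This also yields a formula for the
location of the profile and an error bound $O(h^{1/2})$. Convergence of the
whole configuration follows from the continuous mapping theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T_b$ be the tree in which every vertex has $b+1$ neighbors, and fix an
integer $\theta$ with $b>\theta\ge2$. In bootstrap percolation on $\T_b$, each
vertex $x$ is at time $t$ either occupied, $\sigma_x(t)=1$, or vacant,
$\sigma_x(t)=0$. Initially the vertices are occupied independently with
probability $p$. From then on no vertex is ever vacated, while a vacant one
with $\theta$ or more occupied neighbors is filled at rate one. Time is
continuous throughout this note.

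The model goes back to Chalupa, Leath and Reich~\cite{CLR}. Its final density
jumps to one as $p$ crosses a critical value $\pt\in(0,1)$ (see also Balogh,
Peres and Pete~\cite{BPP} and Fontes and Schonmann~\cite{FS}). Biskup and
Schonmann~\cite{BS} described how this jump unfolds in time. For $p=\pt+h$, the
system waits near the final state of the critical process until time
$\alpha h^{-1/2}+O(1)$, and the ensuing passage to full occupancy has a limit as
$h\downarrow0$. Plateaus of this kind were later studied on Galton--Watson
trees, in discrete time and at the level of exponents, by Shapira~\cite{Sh}.

Our purpose is to simplify the proof of the main result
of~\cite[Theorem~2.5]{BS}, restated below as Theorem~\ref{thm-main}. The task is
to evaluate, up to $o(1)$, the time that a scalar differential equation needs to
cross a bottleneck. The argument in~\cite{BS} follows the local minimum of the
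vector field as $p$ varies, localizes the time integral near the bottleneck, and
compares it in two stages with a quadratic model, each stage requiring its own
algebraic identity and estimates. We replace these steps by one exact formula.
In a suitable global coordinate $x$, the crossing time is
\begin{equation}
\int\frac{f(x)}{h+x^2}\,\dd x,
\end{equation}
where $f$ \emph{does not depend on $h$}. Subtracting $f(0)$ from the numerator
then gives both terms of the expansion at once.

The ingredients have precedents. The differential equation and the idea of
pairing $x$ with $-x$ are from~\cite{BS}. The function $F$ used below is a
simple transform of the one whose maximum determines the critical density in
Balogh and Pittel~\cite{BP}, Bollob\'as, Gunderson, Holmgren, Janson and
Przykucki~\cite{BGHJP} and Shapira~\cite{Sh}. Our coordinate is that of the
one-dimensional Morse lemma, as used in Laplace's method, and
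Lemma~\ref{lemma-Poisson} is the standard computation of the normal derivative
of a Poisson integral. The order $h^{-1/2}$ is classical for saddle-node
bifurcations (see Kuehn~\cite{Ku}), where passage times have been computed by
complex analysis (Fontich and Sardany\'es~\cite{FoSa}) and from general normal
form theorems (Ivanov and Sandstede~\cite{IS}). No result of these papers is
assumed in what follows.

\section{Recursion and its normal form}

We construct the process from the initial states and independent mean-one
exponential delays $Z_x$: a vacant vertex $x$ is filled $Z_x$ units of time
after it first has $\theta$ occupied neighbors. This defines the process on all
subtrees of $\T_b$ at once, an infinite subtree being treated, as usual, as the
increasing limit of finite ones.

Let $T_x$ be the time at which $x$ becomes occupied. For a neighbor $y$ of $x$,
let $T_{y\to x}$ be the occupation time of $y$ when $x$ is deleted from the tree.
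As long as $x$ is vacant, the branches attached to it evolve as if it were
deleted. So, on any of our trees,
\begin{equation}
\label{rec}
T_x=\begin{cases}
0,&\text{if }\sigma_x(0)=1,\\
Z_x+\min\nolimits_\theta\{T_{y\to x}\colon y\sim x\},&\text{if }\sigma_x(0)=0,
\end{cases}
\end{equation}
where $\min_\theta$ is the $\theta$-th smallest entry (infinite if there is none).

The central quantity is the probability $Q_p(t)$ that the root of the rooted
tree with $b$ children per vertex is occupied at time $t$. Equivalently, $Q_p$ is
the distribution function of each $T_{y\to x}$ on $\T_b$. Write
$\Bin(n,q,\theta)$ for the probability of at least $\theta$ successes in $n$
independent trials with success probability $q$, and put
\begin{equation}
V(q):=1-\Bin(b,q,\theta),\qquad W_p(q):=1-q-(1-p)V(q).
\end{equation}
The polynomial $W_p$ is the same as in~\cite{BS}.

\begin{lemma}
\label{lemma-ODE}
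We have $Q_p(0)=p$ and $Q_p'(t)=W_p(Q_p(t))$ for $t\ge0$.
\end{lemma}

\begin{proof}
Apply \eqref{rec} at the root. The $b$ times on the right are independent with
distribution function $Q_p$, so their $\theta$-th smallest has distribution
function $1-V\circ Q_p$. Hence
\[
Q_p(t)=p+(1-p)\int_0^t e^{-(t-s)}\bigl[1-V(Q_p(s))\bigr]\,\dd s .
\]
Thus $Q_p$ is continuous, and we may differentiate.
\end{proof}

All that we need to know about $W_p$ is contained in a factorization:

\begin{lemma}
\label{lemma-form}
There are numbers $0<\pt<\qt<1$ and a smooth function $u$ on $[0,1)$, with
$u'>0$ and $u(\qt)=0$, such that
\begin{equation}
\label{form}
W_{\pt+h}(q)=V(q)\bigl[h+u(q)^2\bigr],\qquad 0\le q<1,\ h\in\R.
\end{equation}
\end{lemma}

\begin{proof}
On $[0,1)$ we have $V>0$ and
\[
W_p=(p-F)V,\qquad\text{where}\quad F(q):=1-\frac{1-q}{V(q)}.
\]
Here $F'=N/V^2$ with $N:=V+(1-q)V'$, and $N'=(1-q)V''$. Since
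\[
V'(q)=-b\binom{b-1}{\theta-1}q^{\theta-1}(1-q)^{b-\theta},
\]
the derivative $N'$ is negative on $(0,\frac{\theta-1}{b-1})$ and positive on
$(\frac{\theta-1}{b-1},1)$. As $N(0)=1$ and $N(1)=0$, it follows that $N$ has
exactly one zero $\qt$ in $[0,1)$, and that $N'(\qt)<0$. So $F'>0$ to the left of
$\qt$, $F'<0$ to the right of it, and $F''(\qt)<0$.

Set $\pt:=F(\qt)$. Then $\pt>F(0)=0$, and $\pt<\qt$ because $V(\qt)<1$. The
rational function $R(q):=(\pt-F(q))/(q-\qt)^2$ is finite and positive on all of
$[0,1)$, so $u(q):=(q-\qt)\sqrt{R(q)}$ is smooth and satisfies \eqref{form}.
Finally, $u'(\qt)=\sqrt{R(\qt)}>0$, and $2uu'=-F'$ gives $u'>0$ elsewhere.
\end{proof}

By \eqref{form}, $\pt$ is the only value of $p$ at which $W_p$ attains the
minimum zero on $[0,1)$, and $\qt$ is the minimizer. These are therefore the
critical values of~\cite{BS}. For $p_h:=\pt+h$ with $h>0$ we have $W_{p_h}>0$ on
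$[0,1)$, so $Q_{p_h}$ increases strictly to one and reaches a level
$q\in(p_h,1)$ at time
\begin{equation}
\label{time}
t_h(q)=\int_{p_h}^q\frac{\dd s}{W_{p_h}(s)}.
\end{equation}
We can now state the result of Biskup and Schonmann, with an error bound added.

\begin{theorem}
\label{thm-main}
Let $b>\theta\ge2$ and
\begin{equation}
\alpha:=\frac{\pi}{\sqrt{\frac12W_{\pt}''(\qt)}}\sqrt{\frac{1-\pt}{1-\qt}}.
\end{equation}
The problem
\begin{equation}
\label{profile}
\phi'=W_{\pt}(\phi)\ \text{ on }\R,\qquad \phi(-\infty)=\qt,\qquad\phi(+\infty)=1,
\end{equation}
has a solution, unique up to translation. One of its translates $\phi$ satisfies
\begin{equation}
\label{Q-limit}
\lim_{h\downarrow0}Q_{p_h}(\alpha h^{-1/2}+r)=\phi(r),\qquad r\in\R,
\end{equation}
and, for each $q\in(\qt,1)$,
\begin{equation}
\label{t-limit}
t_h(q)=\alpha h^{-1/2}+\phi^{-1}(q)+O(h^{1/2}),\qquad h\downarrow0.
\end{equation}
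\end{theorem}

\section{Proof of the cutoff}

The asymptotic analysis consists of the following calculation.

\begin{lemma}
\label{lemma-Poisson}
Let $f\colon\R\to\R$ be bounded, measurable and $C^2$ near zero, and set
$g(x):=[f(x)+f(-x)-2f(0)]/x^2$. Then $g$ is integrable and, as $h\downarrow0$,
\begin{equation}
\label{Poisson}
\int_\R\frac{f(x)}{h+x^2}\,\dd x
=\pi f(0)h^{-1/2}+\int_0^\infty g(x)\,\dd x+O(h^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ is bounded, by Taylor's theorem, and is $O(x^{-2})$ at infinity.
Since $\int_\R(h+x^2)^{-1}\dd x=\pi h^{-1/2}$, the left side of \eqref{Poisson}
minus $\pi f(0)h^{-1/2}$ equals
\[
\int_0^\infty\frac{x^2g(x)}{h+x^2}\,\dd x
=\int_0^\infty g(x)\,\dd x-h\int_0^\infty\frac{g(x)}{h+x^2}\,\dd x.
\]
The last term is at most $\frac\pi2\|g\|_\infty h^{1/2}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
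Fix $q\in(\qt,1)$. Replacing the lower limit in \eqref{time} by $\pt$ costs
$O(h)$, because $W_{p_h}\ge W_{\pt}$ and $W_{\pt}(\pt)>0$. By \eqref{form}, the
substitution $x=u(s)$ then gives
\begin{equation}
t_h(q)=\int_\R\frac{f(x)}{h+x^2}\,\dd x+O(h),
\end{equation}
where $f(u(s)):=1/[V(s)u'(s)]$ for $\pt\le s\le q$, and $f:=0$ elsewhere. This
function is bounded and independent of $h$. It is smooth near zero, since
$u(\pt)<0<u(q)$. From \eqref{form} with $h=0$ and from $W_{\pt}(\qt)=0$ we read off
\[
\tfrac12W_{\pt}''(\qt)=V(\qt)u'(\qt)^2
\qquad\text{and}\qquad
V(\qt)=\frac{1-\qt}{1-\pt},
\]
whence $\pi f(0)=\alpha$. Lemma~\ref{lemma-Poisson} now yields
\begin{equation}
\label{tau}
t_h(q)=\alpha h^{-1/2}+\tau(q)+O(h^{1/2}),
\qquad\tau(q):=\int_0^\infty\frac{f(x)+f(-x)-2f(0)}{x^2}\,\dd x.
\end{equation}

It remains to invert $\tau$. For $\qt<q_1<q_2<1$, \eqref{time} and \eqref{tau} give
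\[
\tau(q_2)-\tau(q_1)=\lim_{h\downarrow0}\bigl[t_h(q_2)-t_h(q_1)\bigr]
=\int_{q_1}^{q_2}\frac{\dd s}{W_{\pt}(s)}.
\]
The polynomial $W_{\pt}$ is positive on $(\qt,1)$ and vanishes at both ends, so
the integral diverges at both ends. Thus $\tau$ is an increasing bijection of
$(\qt,1)$ onto $\R$ with $\tau'=1/W_{\pt}$, and $\phi:=\tau^{-1}$ satisfies
\eqref{profile} and \eqref{t-limit}. Any other solution of \eqref{profile} shares
a value with $\phi$, and so is a translate of it by uniqueness for the initial
value problem.

Lastly, if $\qt<q_1<\phi(r)<q_2<1$, then \eqref{t-limit} shows that
$t_h(q_1)<\alpha h^{-1/2}+r<t_h(q_2)$ for small $h$. For such $h$ we have
$q_1<Q_{p_h}(\alpha h^{-1/2}+r)<q_2$, which proves \eqref{Q-limit}.
\end{proof}

\begin{remark}
The integral in \eqref{tau} identifies which translate of the profile appears in
the limit. The coordinate $u$ can be quite explicit. For $b=3$ and $\theta=2$,
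\[
\pt=\frac19,\qquad\qt=\frac14,\qquad
u(q)=\frac{4q-1}{3\sqrt{(1-q)(1+2q)}},\qquad\alpha=\frac{2\sqrt2\,\pi}3.
\]
\end{remark}

\section{Convergence of the configuration}

The proof of the main theorem is complete. For the sake of the full picture, we
also derive the companion result~\cite[Theorem~4.1]{BS} on the law $\mu_{p,t}$ of
$(\sigma_x(t))_{x\in\T_b}$. As in~\cite{BS}, we reduce to a finite set with
independent boundary times. Allowing times to take the value $-\infty$ then
removes the need for a cutoff between early and late vertices and for an
equicontinuity estimate.

\begin{theorem}
There is a stochastically increasing family $(\nu_q)_{0\le q\le1}$ of
automorphism-invariant probability measures on $\{0,1\}^{\T_b}$, with $\nu_1$
concentrated on the fully occupied configuration, such that:
\begin{enumerate}
\item As $t\to\infty$, $\mu_{p,t}$ tends weakly to $\nu_q$ with
$q=\lim_{t\to\infty}Q_p(t)$. This $q$ equals one when $p>\pt$.
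\item For $q\in(\qt,1)$, $\mu_{p_h,t_h(q)}$ tends weakly to $\nu_q$ as
$h\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (2). Let $A$ be a ball in $\T_b$. Iterating \eqref{rec} away from
$x\in A$ expresses $T_x$ through the variables $(\sigma_y(0),Z_y)_{y\in A}$ and
the times $T_{z\to y}$ with $z\notin A$, $y\in A$. These boundary times are
i.i.d.\ with distribution function $Q_{p_h}$, and are independent of the variables
in $A$.

Subtract $\alpha h^{-1/2}$ from all occupation times. The only effect on
\eqref{rec} is that $0$ in the first line becomes $-\alpha h^{-1/2}$, which tends
to $-\infty$. By \eqref{Q-limit}, the shifted boundary times converge in law on
$[-\infty,\infty]$. Taking an order statistic and adding a finite delay are
continuous operations on this space. So, by the continuous mapping theorem and
since $A$ is arbitrary, $(T_x-\alpha h^{-1/2})_{x\in\T_b}$ converges in law to a
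field $(T_x^*)_{x\in\T_b}$. Each $T_x^*$ is either $-\infty$ or the sum of $Z_x$
and an independent variable, and hence has no atoms in $\R$. In view of
\eqref{t-limit}, claim (2) holds with $\nu_q$ the law of
$(1_{\{T_x^*\le\phi^{-1}(q)\}})_{x\in\T_b}$.

The limit in (1) exists by monotonicity in $t$. For $p\le\pt$,
Lemma~\ref{lemma-ODE} and $W_p=(p-F)V$ show that $Q_p(t)$ tends to the unique
$q\in[0,\qt]$ with $F(q)=p$. As $F$ is an increasing bijection of $[0,\qt]$ onto
$[0,\pt]$, we may use (1) to define $\nu_q$ for $q\le\qt$. For $p>\pt$ we have
$Q_p(t)\to1$, so all $T_x$ are almost surely finite by \eqref{rec}.

Invariance is inherited from $\mu_{p,t}$. The ordering holds because $\mu_{p,t}$
is stochastically increasing in both $p$ and $t$, while $t_h(q)$ increases with
$q$ and, for $q>\qt$, diverges as $h\downarrow0$.
\end{proof}

\begin{remark}
By \eqref{rec}, the density of $\nu_q$ is $p+(1-p)\Bin(b+1,q,\theta)$ with
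$p=F(q)$ when $q\le\qt$, and
\[
\pt+(1-\pt)\int_0^\infty e^{-z}\,
\Bin\bigl(b+1,\phi(\phi^{-1}(q)-z),\theta\bigr)\,\dd z
\]
when $\qt<q<1$. These expressions agree with the recursion
in~\cite[Lemma~2.1]{BS}. They should replace the value $\Bin(b+1,q,\theta)$
stated in Theorem~4.1 of the arXiv version of~\cite{BS}, which leaves out the
initial state and the delay at the vertex itself.
\end{remark}

\end{document}
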